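\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}

\begin{document}

\title{Alternating Jack Polynomials and \\ a Short Proof of Dunkl's Evaluation Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The antisymmetrization of a non-symmetric Jack polynomial over a parabolic
subgroup of the symmetric group is divisible by a product of Vandermonde
determinants. Dunkl found the value of the quotient at $(1,\ldots,1)$, and
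Forrester, McAnally and Nikoyalevsky later simplified his argument. We give a
shorter proof. A product of differences of Cherednik operators, followed by
evaluation at $(1,\ldots,1)$, is an alternating linear functional. A count of
degrees identifies it with the required one up to a constant, and a cyclic
shift of the variables gives the constant. The antisymmetrized polynomial is
never expanded, and no inner product or hook length formula is used to prove
this identity. It holds for every parabolic subgroup and every polynomial,
and Dunkl's theorem on his skew operator follows as well.
\end{abstract}

\section{Introduction}

The Calogero-Sutherland model with exchange terms describes $N$ quantum
particles at angles $\theta_1,\ldots,\theta_N$ on a circle. Its Hamiltonian is
\begin{equation}
-\sum_{i=1}^N\frac{\partial^2}{\partial\theta_i^2}
+\frac{k}{2}\sum_{i<j}\frac{k-(ij)}{\sin^2((\theta_i-\theta_j)/2)},
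\end{equation}
and the polynomial parts of its eigenfunctions are the non-symmetric Jack
polynomials $E_\alpha$ in the variables $x_j=\exp(\sqrt{-1}\,\theta_j)$. For
several species of fermions one antisymmetrizes $E_\alpha$ over a parabolic
subgroup $G$ of $S_N$ (Baker and Forrester \cite{BF}). The result is divisible
by the minimal alternating polynomial $a$, and the value of the quotient at
$1^N$ is needed in the computation of Green functions (Kato and Yamamoto
\cite{KY}). In the notation listed below, this value is
\begin{equation}\label{main}
\frac{\sum_{w\in G}\sgn(w)\,wE_\alpha}{a}\,(1^N)
=\frac{E_\alpha(1^N)}{(Nk+1)_\mu}
\prod_{(i,j)\in\calR}\bigl(\kappa_i(\alpha)-\kappa_j(\alpha)-k\bigr).
\end{equation}
For $k=0$ and $G=S_N$ this is Weyl's dimension formula.

The result is due to Dunkl (\cite{D4}, Theorem 4.14 and Corollary 4.19). He
constructs a skew operator recursively, identifies it with a multiple of a
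signed Gram matrix, and applies its adjoint to a generating function. A
constant is then taken from \cite{D2}. Forrester, McAnally and Nikoyalevsky
\cite{FMN} replace the skew operator by $\prod_{\calR}(U_i-U_j+k)$, where the
$U_i$ are the Cherednik operators. This product sends the alternating
polynomial to a multiple of an invariant one. Their proof expands both
polynomials in the basis $\{E_\beta\}$, computes their normalizing constants,
proves two inductive propositions on vanishing at $1^N$, and uses Sahi's hook
product for $E_\alpha(1^N)$ \cite{Sa}. Desrosiers, Lapointe and Mathieu
\cite{DLM} treat one alternating interval, with the other variables
symmetrized, by means of Pieri-type rules.

The closest of these to the present proof is \cite{FMN}. It too uses a product
of Cherednik operators, the order of vanishing at $1^N$, and a staircase
composition as a test case. The main change is that we use
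$\prod_{\calR}(U_i-U_j-k)$, with the opposite sign, and apply it to $E_\alpha$
\emph{before} antisymmetrizing. There it acts by a scalar, which is the product
in (\ref{main}), so the expansions and normalizing constants are not needed. In
addition, translation invariance of the Dunkl operators replaces the two
inductive propositions, and a cyclic shift replaces the hook product.

Section 2 collects the standard facts about Cherednik operators that will be
used. Section 3 proves (\ref{main}) in three lemmas, and a fourth gives the
version with Dunkl's skew operator. Section 4 rewrites the result in the
normalization of \cite{D4}. Only there is a known evaluation quoted, namely that
of a single Jack polynomial labeled by a partition.

\subsubsection*{Notation}

\begin{itemize}
\item $k\geq0$ is the parameter, $1^N=(1,\ldots,1)$, and $[p,q]$ is the set of
integers from $p$ to $q$;
\item $\calN_N$ is the set of compositions $\alpha=(\alpha_1,\ldots,\alpha_N)$
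with nonnegative parts, $|\alpha|=\sum_i\alpha_i$, and $\alpha^+$ is the
nonincreasing rearrangement of $\alpha$;
\item $w\in S_N$ acts on polynomials by $wx^\alpha=x^{w\alpha}$, where
$(w\alpha)_{w(i)}=\alpha_i$; note that $(wf)(1^N)=f(1^N)$;
\item $\beta\prec\alpha$ means that $\beta\neq\alpha$ and no partial sum of
$\beta$ exceeds that of $\alpha$; for $|\beta|=|\alpha|$, $\beta\lhd\alpha$ means
that $\beta^+\prec\alpha^+$, or that $\beta^+=\alpha^+$ and $\beta\prec\alpha$;
\item $\kappa_i(\alpha)=\alpha_i+1+k\bigl(N-\#\{s:\alpha_s>\alpha_i\}
-\#\{s<i:\alpha_s=\alpha_i\}\bigr)$, and
$\kappa(\alpha)=(\kappa_1(\alpha),\ldots,\kappa_N(\alpha))$;
\item $(u)_\lambda=\prod_{i=1}^N\prod_{j=1}^{\lambda_i}(u-(i-1)k+j-1)$ for a
partition $\lambda$;
\item $I_1,\ldots,I_t$ are disjoint intervals of sizes $m_1,\ldots,m_t$, listed
from left to right and covering $[1,N]$ (intervals of size one change none of
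the formulas, so covering is no restriction);
\item $S_I$ is the group of permutations of $I$, and
$G=S_{I_1}\times\cdots\times S_{I_t}$;
\item $\calR$ is the set of pairs $(i,j)$ with $i<j$ in the same interval,
$d=\#\calR$, and $a=\prod_{(i,j)\in\calR}(x_i-x_j)$;
\item $\delta$ is the composition equal to $(0,1,\ldots,m_r-1)$ on each $I_r$,
$\bar\delta$ is the one equal to $(m_r-1,\ldots,1,0)$ on each $I_r$, and
$\mu=\delta^+$; thus $|\delta|=d$ and
$a=\sum_{w\in G}\sgn(w)x^{w\bar\delta}=(-1)^d\sum_{w\in G}\sgn(w)x^{w\delta}$.
\end{itemize}

\section{Background}

The Dunkl and Cherednik operators of type $A$ are
\begin{equation}\label{ops}
T_i=\frac{\partial}{\partial x_i}+k\sum_{j\neq i}\frac{1-(ij)}{x_i-x_j},
\qquad U_i=T_ix_i+k-k\sum_{j<i}(ij).
\end{equation}
The $T_i$ commute \cite{D1}, and $wT_iw^{-1}=T_{w(i)}$. The $U_i$ also commute,
and $U_ix^\alpha-\kappa_i(\alpha)x^\alpha$ is a combination of monomials
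$x^\beta$ with $\beta\lhd\alpha$ (Opdam \cite{O2}, Knop and Sahi \cite{KS}; the
operator $\xi_i$ of \cite{KS} is $(U_i-Nk-1)/k$). The vector $\kappa(\alpha)$
determines $\alpha$. Hence each joint eigenspace is spanned by one polynomial
\begin{equation}\label{jack}
E_\alpha=x^\alpha+\sum_{\beta\lhd\alpha}A(\beta,\alpha)x^\beta,
\qquad U_iE_\alpha=\kappa_i(\alpha)E_\alpha .
\end{equation}
For a polynomial $P$ we write $P(T)=P(T_1,\ldots,T_N)$, and similarly $P(U)$,
$T^\beta$, $U^\beta$. The next two propositions are well known, and their
proofs are included for completeness.

\begin{proposition}\label{hecke}
Let $\sigma=(i,i+1)$ and $\Delta=U_i-U_{i+1}$. Then
$\sigma\Delta+\Delta\sigma=2k$, and $\sigma$ commutes with $P(U)$ whenever $P$
is symmetric in the variables numbered $i$ and $i+1$.
\end{proposition}

{\em Proof.} By (\ref{ops}), $\sigma$ commutes with $U_j$ for $j\neq i,i+1$, and
$\sigma U_i\sigma=U_{i+1}+k\sigma$. Thus
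\begin{equation}\label{rel}
\sigma U_i=U_{i+1}\sigma+k,\qquad \sigma U_{i+1}=U_i\sigma-k.
\end{equation}
The difference of these equations is the first assertion, and it implies that
$\sigma$ commutes with $\Delta^2$. Their sum shows that $\sigma$ commutes with
$U_i+U_{i+1}$. Finally, $P(U)$ is a polynomial in $U_i+U_{i+1}$, $\Delta^2$ and
the other $U_j$. \hfill $\Box$

\begin{proposition}\label{shift}
{\rm (Knop and Sahi \cite{KS})} Let
$\phi\alpha=(\alpha_2,\ldots,\alpha_N,\alpha_1+1)$. Then
\begin{itemize}
\item[(1)] $\kappa(\phi\alpha)=(\kappa_2(\alpha),\ldots,\kappa_N(\alpha),\kappa_1(\alpha)+1)$;
\item[(2)] $(Nk+1)_{(\phi\alpha)^+}=\kappa_1(\alpha)\,(Nk+1)_{\alpha^+}$;
\item[(3)] $E_{\phi\alpha}(1^N)=E_\alpha(1^N)$.
\end{itemize}
\end{proposition}

{\em Proof.} Part (1) is read off from the definition. So is (2), since
$(\phi\alpha)^+$ is $\alpha^+$ with one cell added in row
$1+\#\{s:\alpha_s>\alpha_1\}$ and column $\alpha_1+1$. For (3) let
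$\Phi f(x)=x_Nf(x_N,x_1,\ldots,x_{N-1})$. The commutators $[T_i,x_N]=-k(iN)$ for
$i<N$ and $[T_N,x_N]=1+k\sum_{j<N}(jN)$ give
$$
U_ix_N=x_N(U_i-k(iN))\quad(i<N),\qquad U_Nx_N=x_N(T_Nx_N+k+1).
$$
After the cyclic relabeling of the variables these become
$U_i\Phi=\Phi U_{i+1}$ and $U_N\Phi=\Phi(U_1+1)$. So $\Phi E_\alpha$ has
eigenvalues $\kappa(\phi\alpha)$, and its coefficient of $x^{\phi\alpha}$ is $1$.
Therefore $\Phi E_\alpha=E_{\phi\alpha}$, and (3) follows. \hfill $\Box$

\section{Subgroup Alternating Polynomials}

A polynomial that is alternating for $G$ is divisible by $a$, so the first
operator below maps polynomials to polynomials. The third is the skew operator
of (\cite{D4}, Definition 4.10).

\begin{definition}
Let
$$
Qf=\frac1a\sum_{w\in G}\sgn(w)\,wf,\qquad
D=\prod_{(i,j)\in\calR}(U_i-U_j-k),\qquad
\psi=\psi_{I_1}\cdots\psi_{I_t}.
$$
Here, for $I=[\ell+1,\ell+m]$, the operator $\psi_I$ is the term $\psi_m$ of the
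sequence given by $\psi_1=1$, $\tilde\psi_{s+1}=U_{\ell+1}\cdots U_{\ell+s}\psi_s$ and
$$
\psi_{s+1}=\tilde\psi_{s+1}
-\sum_{i=\ell+1}^{\ell+s}(i,\ell+s+1)\,\tilde\psi_{s+1}\,(i,\ell+s+1).
$$
\end{definition}

\begin{theorem}\label{thm}
For every polynomial $f$,
$$
(Df)(1^N)=(\psi f)(1^N)=(Nk+1)_\mu\,(Qf)(1^N).
$$
\end{theorem}

In the notation of \cite{D4}, $Q=m_1!\cdots m_t!\,\calA_{I_1}\cdots\calA_{I_t}$,
so the second equality is Theorem 4.14 of that paper. The proof follows four
lemmas.

\begin{lemma}\label{local}
Let $P$ be a polynomial of degree at most $d$, and let $P_d$ be its homogeneous
part of degree $d$. For every polynomial $g$,
$$
\bigl(P(U)(ag)\bigr)(1^N)=g(1^N)\,P_d(T)a .
$$
\end{lemma}

{\em Proof.} Grade polynomials by their degree in $z=x-1^N$, so that evaluation
at $1^N$ picks out the part of degree $0$. Since $x_i-x_j=z_i-z_j$, both $a$ and
$T_i$ have the same form in $z$ as in $x$. Substituting $x_i=1+z_i$ in
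(\ref{ops}) gives
$$
U_i=T_i+\Bigl(T_iz_i+k-k\sum_{j<i}(ij)\Bigr).
$$
The first term lowers degree by one and the second preserves it. Now $ag$ equals
$g(1^N)a$, of degree $d$, plus terms of higher degree. The only contribution to
degree $0$ therefore comes from $d$ factors $T_i$ acting on $g(1^N)a$.
\hfill $\Box$
\bigskip

Passing to lowest homogeneous parts at the identity is a standard device in the
work of Heckman and Opdam (see \cite{O1}, \cite{H}). Here it does the work of
Propositions 3.2 and 3.3 of \cite{FMN}.

Define the scalar $C=a(T)a/\#G$. Reordering the sizes $m_r$ replaces $a$ by $wa$
for some $w\in S_N$, and $(wa)(T)=w\,a(T)\,w^{-1}$. Hence $C$ does not depend on
the order of the sizes. In the same way
$T^{w\bar\delta}a=\sgn(w)T^{\bar\delta}a$ for $w\in G$, and so
\begin{equation}\label{C}
C=T^{\bar\delta}a .
\end{equation}

\begin{lemma}\label{skew}
For every polynomial $f$, $(Df)(1^N)=C\,(Qf)(1^N)$.
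\end{lemma}

{\em Proof.} Let $(i,i+1)\in\calR$, and take $\sigma$, $\Delta$ as in Proposition
\ref{hecke}. The transposition $\sigma$ permutes the other pairs of $\calR$, so
$D=(\Delta-k)D_0$ with $D_0$ commuting with $\sigma$. Thus
$$
D\sigma f=(\Delta-k)\sigma D_0f=(2k-\sigma\Delta-k\sigma)D_0f .
$$
A permutation on the left does not affect the value at $1^N$. Hence
$$
(D\sigma f)(1^N)=\bigl((k-\Delta)D_0f\bigr)(1^N)=-(Df)(1^N).
$$
These transpositions generate $G$, so $(Dwf)(1^N)=\sgn(w)(Df)(1^N)$ for all
$w\in G$. Multiply by $\sgn(w)$, sum over $G$, and apply Lemma \ref{local} with
$P_d=a$:
$$
(\#G)\,(Df)(1^N)=\bigl(D(a\,Qf)\bigr)(1^N)=(Qf)(1^N)\,a(T)a. \qquad\Box
$$
\medskip

For $G=S_N$, the two products $\prod(U_i-U_j\pm k)$ and their behavior under
transpositions are familiar from Heckman's construction of the raising and
lowering shift operators \cite{H}.

\begin{lemma}\label{const}
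$C=(Nk+1)_\mu$.
\end{lemma}

{\em Proof.} We have $Qx^\beta=0$ unless the parts of $\beta$ are distinct on
each interval. When $|\beta|=d$ this forces $\beta\in G\delta$. Since $\delta$ is
the $\lhd$-smallest element of $G\delta$, (\ref{jack}) gives
$QE_\delta=Qx^\delta=(-1)^d$. Lemma \ref{skew} with $f=E_\delta$ now shows that
\begin{equation}\label{test}
C=E_\delta(1^N)\prod_{(i,j)\in\calR}\bigl(\kappa_j(\delta)-\kappa_i(\delta)+k\bigr).
\end{equation}

We use induction on $d$. For $d=0$, $C=1$ and $\mu=0$. For $d>0$, reorder the
sizes so that the last interval, $[n,N]$, has size $m\geq2$. Let primes refer to
the intervals of sizes $(m-1,m_1,\ldots,m_{t-1},1)$. Then $d'<d$ and
$$
\delta=(\delta_1,\ldots,\delta_n,1,2,\ldots,m-1),\qquad
\delta'=(0,1,\ldots,m-2,\delta_1,\ldots,\delta_n),
$$
so $\delta=\phi^{m-1}\delta'$. Put $\kappa'_i=\kappa_i(\delta')$. Proposition
\ref{shift}, applied $m-1$ times, gives $E_\delta(1^N)=E_{\delta'}(1^N)$ and
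\begin{align*}
\kappa(\delta)&=(\kappa'_m,\ldots,\kappa'_N,\ \kappa'_1+1,\ldots,\kappa'_{m-1}+1),\\
(Nk+1)_\mu&=\kappa'_1\cdots\kappa'_{m-1}\,(Nk+1)_{\mu'} .
\end{align*}
Compare (\ref{test}) for $C$ and for $C'$. The pairs in $\calR$ that do not
contain $n$ give exactly the factors in the product for $C'$. The remaining
pairs are $(n,n+i)$ with $1\leq i\leq m-1$. Because $\delta_n$ is the last zero
of $\delta$, we have $\kappa_n(\delta)=k+1$, so such a pair gives the factor
$$
(\kappa'_i+1)-(k+1)+k=\kappa'_i .
$$
Hence $C=\kappa'_1\cdots\kappa'_{m-1}C'$, which completes the induction.
\hfill $\Box$
\bigskip

The value of $a(T)a$ obtained here is known from Dunkl and Hanlon \cite{DH}.
Garsia and Wallach \cite{GW} discuss the difficulty of proving it by elementary
means when $G=S_N$. The three lemmas so far already give (\ref{main}); the next
is needed only for the assertion about $\psi$.

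\begin{lemma}\label{closed}
$\psi=\sum_{w\in G}\sgn(w)\,w\,U^{\bar\delta}\,w^{-1}$.
\end{lemma}

{\em Proof.} Fix an interval $[\ell+1,\ell+m]$. Let $G_s=S_{[\ell+1,\ell+s]}$ and
$M_s=\prod_{i=1}^{s}U_{\ell+i}^{s-i}$. We claim that
$\psi_s=\sum_{w\in G_s}\sgn(w)wM_sw^{-1}$, which is clear for $s=1$. By
Proposition \ref{hecke}, $U_{\ell+1}\cdots U_{\ell+s}$ commutes with $G_s$, so the
claim for $s$ gives
$$
\tilde\psi_{s+1}=\sum_{w\in G_s}\sgn(w)\,wM_{s+1}w^{-1}.
$$
The identity and the transpositions $(i,\ell+s+1)$, $\ell<i\leq\ell+s$,
represent the left cosets of $G_s$ in $G_{s+1}$. This gives the claim for $s+1$.
The formulas for the different intervals multiply to the stated one, because
$S_{I_r}$ commutes with $U_j$ for $j\notin I_r$. \hfill $\Box$
\bigskip

{\em Proof of Theorem \ref{thm}.} By Lemma \ref{closed}, Lemma \ref{local} and
(\ref{C}),
$$
(\psi f)(1^N)=\bigl(U^{\bar\delta}(a\,Qf)\bigr)(1^N)=C\,(Qf)(1^N).
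$$
This equals $(Df)(1^N)$ by Lemma \ref{skew}, and Lemma \ref{const} gives the
value of $C$. \hfill $\Box$

\begin{corollary}\label{cor}
Formula {\rm(\ref{main})} holds for every $\alpha\in\calN_N$.
\end{corollary}

{\em Proof.} Take $f=E_\alpha$. By (\ref{jack}), $D$ multiplies $E_\alpha$ by
$\prod_{\calR}(\kappa_i(\alpha)-\kappa_j(\alpha)-k)$. Also $(Nk+1)_\mu>0$.
\hfill $\Box$

\section{Normalization by the Dual Basis}

Formula (\ref{main}) holds equally for any scalar multiple of $E_\alpha$. The
multiple used in \cite{D4} is specified by means of the basis $\{p_\alpha\}$ with
generating function
$$
\sum_\alpha p_\alpha(x)y^\alpha
=\prod_{i=1}^N(1-x_iy_i)^{-1}\prod_{i,j=1}^N(1-x_iy_j)^{-k};
$$
note that $wp_\alpha=p_{w\alpha}$. It is the multiple $\zeta_\alpha$ of
$E_\alpha$ that has the form
$$
\zeta_\alpha=p_\alpha+\sum_{\alpha\lhd\beta}B(\beta,\alpha)p_\beta
$$
(see \cite{Sa}, \cite{D2}, \cite{D3}). For a partition $\lambda$ it is known
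(\cite{D2}, Proposition 4.3; compare \cite{Sa}) that
\begin{equation}\label{part}
\zeta_\lambda(1^N)=\frac{(Nk+1)_\lambda}{h(\lambda,1)},\qquad
h(\lambda,1)=\prod_{i=1}^N\prod_{j=1}^{\lambda_i}
\bigl(\lambda_i-j+1+k\,\#\{s>i:\lambda_s\geq j\}\bigr).
\end{equation}
The passage from partitions to compositions is the usual one (\cite{Sa};
\cite{D4}, Proposition 3.12), and we supply the argument. Let
$$
\calE_-(\alpha)=\prod_{i<j,\ \alpha_i<\alpha_j}
\Bigl(1-\frac{k}{\kappa_j(\alpha)-\kappa_i(\alpha)}\Bigr).
$$

\begin{proposition}\label{comp}
For $\alpha\in\calN_N$, $\zeta_\alpha(1^N)=\calE_-(\alpha)\,\zeta_{\alpha^+}(1^N)$.
\end{proposition}

{\em Proof.} Suppose $\alpha_i>\alpha_{i+1}$. Put $\sigma=(i,i+1)$ and
$c=k/(\kappa_i(\alpha)-\kappa_{i+1}(\alpha))$. Then
$\kappa(\sigma\alpha)=\sigma\kappa(\alpha)$, and so
$\calE_-(\sigma\alpha)=(1-c)\calE_-(\alpha)$. By (\ref{rel}),
$(\sigma-c)\zeta_\alpha$ is a joint eigenfunction with eigenvalues
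$\kappa(\sigma\alpha)$. Its coefficient of $p_{\sigma\alpha}$ is $1$, because
$\sigma\alpha\lhd\alpha$. It therefore equals $\zeta_{\sigma\alpha}$, and
$\zeta_{\sigma\alpha}(1^N)=(1-c)\zeta_\alpha(1^N)$. Every composition is reached
from its partition by such steps, and $\calE_-=1$ on partitions. \hfill $\Box$

\begin{corollary}\label{final}
For every $\alpha\in\calN_N$,
$$
\frac{\sum_{w\in G}\sgn(w)\,w\zeta_\alpha}{a}\,(1^N)
=\frac{(Nk+1)_{\alpha^+}}{(Nk+1)_\mu}\,\frac{\calE_-(\alpha)}{h(\alpha^+,1)}
\prod_{(i,j)\in\calR}\bigl(\kappa_i(\alpha)-\kappa_j(\alpha)-k\bigr).
$$
\end{corollary}

{\em Proof.} Combine Corollary \ref{cor}, Proposition \ref{comp} and
(\ref{part}). \hfill $\Box$
\bigskip

When $\alpha$ is strictly decreasing on each interval, this is Corollary 4.19 of
\cite{D4}. The evaluation of the alternating polynomials of type $B$ in Section
5 of that paper is the case $t=2$, in the variables $x_1^2,\ldots,x_N^2$. Mixed
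symmetry is covered as well. A group $H$ permuting only indices fixed by $G$
commutes with $Q$, so a further summation over $H$ multiplies the value at $1^N$
by $\#H$.

\end{document}
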